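\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem*{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\ds}{\,\mathrm d\mathfrak s}
\newcommand{\h}{\mathfrak h}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\LL}{\mathscr L}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\sg}{\sigma}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\sym}{\mathrm{sym}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Unitarity of the SoV transform for the Toda chain\\ with an integrable boundary}
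\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The separation of variables transform built on the quantum Toda chain with free ends is known to be unitary. We prove unitarity when one end carries an exponential, Morse or P\"oschl--Teller interaction, for any number of particles and for all couplings at which the Hamiltonian is bounded below. Attractive boundaries are included. The spectral measure then acquires an explicit singular part, and at most one particle can be bound. We also prove that the commuting Hamiltonians are essentially self-adjoint and are diagonalised by the transform. The proof compares the Gram matrices of two overcomplete systems, one in position space and one in spectral space.
\end{abstract}

\section*{Introduction}

Sklyanin's quantum separation of variables (SoV) \cite{Sk1} reduces the spectral problem of an integrable chain to difference equations in one variable. The reduction is performed by an integral transform whose kernel diagonalises one entry of the monodromy matrix. To draw conclusions about the spectrum, one has to know that this transform is unitary. For the periodic Toda chain, the kernel is the wave function of a chain with free ends, and unitarity is the main theorem of Kozlowski \cite{K}. For a chain confined between two boundaries, the kernel is the wave function of a chain with one boundary \cite{IS}. These are the transforms studied here.

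\subsubsection*{The quantum Toda chain with a boundary}

We set $\hbar=1$ and consider
\begin{equation}\label{Hphys}
\mathsf H=-\sum_{j=1}^N\partial_{y_j}^2+2\sum_{j=1}^{N-1}e^{y_j-y_{j+1}}+V(y).
\end{equation}
The integrable boundary interactions of Sklyanin \cite{Sk2} and Inozemtsev \cite{I} are the Morse and P\"oschl--Teller potentials
\[
V_{\rm M}=\kappa_1e^{-y_1}+\kappa_2e^{-2y_1},\qquad
V_{\rm PT}=2e^{-y_1-y_2}+\frac{\kappa_1}{4\sinh^2(y_1/2)}+\frac{\kappa_2}{4\cosh^2(y_1/2)}\quad(y_1>0).
\]
Throughout, terms containing the second coordinate are dropped if $N=1$. With $V_{\rm M}$, the Hamiltonian is bounded below exactly when $\kappa_2>0$ or $\kappa_2=0\le\kappa_1$. With $V_{\rm PT}$, the condition is $\kappa_1\ge-1/4$. The free end is $V=0$.

Up to a translation, every semi-bounded case with $V\ne0$ is described by a real polynomial
\[
q(u)=\prod_{p=1}^d(u+a_p),\qquad d\in\{0,1,2\}.
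\]
For $d=2$ we require $c=a_1+a_2>0$, and we order $a_1\le a_2$ if these numbers are real. We call such a $q$ \emph{admissible}. It determines a domain $X$, a weight $w$ and a potential:
\[
\begin{array}{c|c|c|l}
d&X&w&V\\ \hline
0&\R^N&1&V_{\rm M},\quad \kappa_1=1,\quad\kappa_2=0\\
1&\R^N&\exp(-e^{-x_1})&V_{\rm M},\quad\kappa_1=a_1-\frac12,\quad\kappa_2=\frac14\\
2&\{x_1>0\}&(1-e^{-x_1})^{c-1}&V_{\rm PT},\quad\kappa_1=(c-1)^2-\frac14,\quad\kappa_2=\frac14-(a_1-a_2)^2
\end{array}
\]
The operator \eqref{Hphys} is unitarily equivalent to
\begin{equation}\label{H}
\HH=H_0+e^{-x_1}q(-\partial_1)-\delta_{d,2}\,e^{-x_2},\qquad
H_0=-\sum_{j=1}^N\partial_j^2+2\sum_{j=1}^{N-1}e^{x_j-x_{j+1}},
\end{equation}
acting in $\h=L^2(X,w\,\dd x)$. For $d\le1$ the equivalence is $x=y$, $f\mapsto w^{1/2}f$. For $d=2$ it is $e^{x_1}=\cosh^2(y_1/2)$, $x_j=y_j-\ln4$ for $j\ge2$, and $f\mapsto\tanh^{c-1/2}(y_1/2)f$. The free end corresponds to $q=0$.

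Our operators are defined on the space $\mathcal D$ of restrictions to $X$ of functions in $C_c^\infty(\R^N)$. For $d=2$ this selects the behaviour $y_1^{c-1/2}$ at the wall. Thus $c\ge1$ gives the Friedrichs boundary condition for every $\kappa_1\ge-1/4$, and $0<c<1$ gives the second power behaviour available when $-1/4<\kappa_1<3/4$.

\subsubsection*{Earlier results}

For the free end, unitarity follows from the group theoretical work of Semenov-Tian-Shansky \cite{STS} and Wallach \cite{W}. It was proved within the quantum inverse scattering method in \cite{K}. The Whittaker--Plancherel theorem of \cite{W} also covers $d=0$ and the special couplings at which \eqref{Hphys} comes from a real reductive group. After \cite{K}, unitarity was obtained for the $q$-deformed chain with free ends \cite{SS} and for non-compact spin chains \cite{DKM,M}.

For chains with a boundary, Iorgov and Shadura \cite{IS} found a Mellin--Barnes formula for the eigenfunctions at $d=0$. Van Diejen and Emsiz \cite{DE1,DE2} constructed Morse and P\"oschl--Teller eigenfunctions from Harish-Chandra series and proved that they are entire in the spectral variable. The work closest to ours is that of Belousov, Derkachov and Khoroshkin \cite{BDK1,BDK2}, which treats $d=1$ with $a_1>0$, where there are no bound states. They obtain Gauss--Givental and Mellin--Barnes representations. They also state the orthogonality and completeness relations, with a derivation that they describe as heuristic. To our knowledge, no Plancherel theorem for general $N$ and general couplings has been proved for either boundary.

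\subsubsection*{The main result of the paper}

For a vector $x$ we write $\bar x=\sum x_j$ and $|x|=\sum|x_j|$. The $e_j$ are the unit vectors, $\mathbf 1=\sum e_j$, and $\N=\{0,1,\dots\}$. A star denotes complex conjugation, and a sign $\pm$ inside $\Ga$ denotes the product over all choices of signs.

The Whittaker functions of the free chain are given by $\vp_\nu(x)=e^{-\nu x}$ for $N=1$ and by Givental's recursion
\begin{equation}\label{Giv}
\vp_\nu(x)=\int_{\R^{N-1}}K_{\nu_N}(x|z)\,\vp_{\nu_1,\dots,\nu_{N-1}}(z)\,\dd z,\qquad
K_u(x|z)=\exp\Big\{u(\bar z-\bar x)-\sum_{j=1}^{N-1}\big(e^{x_j-z_j}+e^{z_j-x_{j+1}}\big)\Big\}.
\end{equation}
For $\la,\ga\in\C^N$ and a vector $\alpha$ of any length, put
\[
\Xi_\alpha(\la)=\frac{\prod_{r,k}\Ga(\alpha_r\pm\ii\la_k)}{\prod_{r<s}\Ga(\alpha_r+\alpha_s)},\qquad
\Ga_q(\alpha)=\prod_{p,r}\Ga(a_p+\alpha_r),\qquad G(\la)=\prod_{p,k}\Ga(a_p\pm\ii\la_k),
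\]
and let $\dd\mathfrak s(\ga)=\frac1{N!}\prod_{j\ne l}\Ga(\ga_j-\ga_l)^{-1}\prod_j\frac{\dd\ga_j}{2\pi\ii}$ be Sklyanin's measure. The kernel of the SoV transform is
\begin{equation}\label{Psi}
\Psi_\la(x)=\frac1{G(\la)}\int_{\mathscr C^N}\Xi_\ga(\la)\,\Ga_q(-\ga)\,\vp_{-\ga}(x)\ds(\ga).
\end{equation}
The contour $\mathscr C$ runs upwards and is vertical outside a compact set. It leaves the points $\pm\ii\la_k-\N$ on its left and the points $a_p+\N$ on its right. Such a contour exists away from the poles of $G$.

Let $\sg_q=\max(0,-\Re a_1)$, with $\sg_q=0$ if $d=0$. Define the one-particle measure
\begin{equation}\label{rho}
\begin{gathered}
\dd\rho(\la)=\mathbf 1_{\la>0}\,\frac{\prod_p\Ga(a_p\pm\ii\la)}{\Ga(\pm2\ii\la)}\,\frac{\dd\la}{2\pi}
+\sum_{m\in\N,\ m<\sg_q}\rho_m\,\delta_{\ii(a_1+m)},\\
\rho_m=\frac{-2(a_1+m)}{m!\,\Ga(1-2a_1-m)}\prod_{p=2}^d\Ga\big(a_p\pm(a_1+m)\big),
\end{gathered}
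\end{equation}
and the spectral measure
\begin{equation}\label{mu}
\dd\mu(\la)=\frac1{N!}\prod_{j<k}D(\la_j,\la_k)\prod_{k=1}^N\dd\rho(\la_k),\qquad
D(\la,\la')=\frac1{\Ga(\pm\ii\la\pm\ii\la')}.
\end{equation}
The $\rho_m$ are positive, and $2\pi^2D(\la,\la')=(\la^2-\la'^2)(\cosh2\pi\la-\cosh2\pi\la')$. Hence $\mu$ is a positive, locally finite measure.

Finally, $\HH_1=\HH,\HH_2,\dots,\HH_N$ are the differential operators defined in \eqref{B} below, and $E_s(\la)$ is the $s$-th elementary symmetric polynomial in $\la_1^2,\dots,\la_N^2$.

\begin{mainthm}
Let $N\ge1$ and let $q$ be admissible.
\begin{itemize}
\item[i)] The map $\la\mapsto\Psi_\la$ extends to an entire function with values in $C^\infty(\overline X)$, invariant under signed permutations of $\la$. It satisfies $\HH_s\Psi_\la=E_s(\la)\Psi_\la$.
\item[ii)] The transforms
\[
\mathcal U[F](x)=\int\Psi_\la(x)F(\la)\,\dd\mu(\la),\qquad
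\mathcal V[f](\la)=\int_X\Psi_\la(x)f(x)\,w(x)\,\dd x,
\]
defined on functions of bounded support, extend to mutually inverse unitary maps between $L^2_\sym(\mu)$ and $\h$.
\item[iii)] Each $\HH_s$ is essentially self-adjoint on $\mathcal D$, and $\mathcal V$ turns its closure into multiplication by $E_s$.
\end{itemize}
\end{mainthm}

Together with the free end \cite{K}, this gives unitarity for every semi-bounded Hamiltonian \eqref{Hphys} with $V=V_{\rm M}$ or $V=V_{\rm PT}$. We point out two consequences.
\begin{itemize}
\item For $d=1$ and $a_1>0$, the function $w^{1/2}\Psi_\la$ is the wave function of \cite{BDK2}, in its second Mellin--Barnes form, with $g=a_1$ and $2\beta=1$. So ii) proves the orthogonality and completeness relations stated there. It also shows that they need additional terms when $a_1<0$.
\item All atoms of $\rho$ give the same value of $\cosh2\pi\la$, so $D$ vanishes on pairs of atoms. Thus \emph{the boundary binds at most one particle, however deep the well}. For $N\ge2$ the spectrum of $\HH$ is $[-\sg_q^2,\infty)$ and is purely absolutely continuous.
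\end{itemize}

The theorem of \cite{K} is an input of our proof. The main idea is that the $\vp_\nu$ with $\Re\nu_j$ large are square integrable against $w$ when $d=1,2$. Stade's identity gives their Gram matrix. Gustafson's integral shows that the functions $\Xi_\nu/\Ga_q(\nu)$ have the same Gram matrix in $L^2(\mu)$. This produces a unitary map without regularising any delta function, and the bound states appear as residues. The kernel is identified afterwards.

For $N=1$, this use of beta integrals is familiar from the work of Koornwinder and Neretin on the Jacobi transform \cite{Ko,Ne}. The link between Gustafson's integrals and SoV is due to Derkachov and Manashov \cite{DM}, and it was used to prove completeness in \cite{DKM,M}. For $d\le1$, the functions $\Xi_\nu/\Ga_q(\nu)$ are the Mellin--Barnes kernels of \cite{IS,BDK2}.

Section \ref{S1} collects the results that we quote and introduces the Hamiltonians. Section \ref{S2} constructs the unitary map. Section \ref{S3} identifies its kernel and proves the theorem. The two appendices contain a bound on $\vp_\nu$ and the continuation of Gustafson's integral to attractive boundaries.

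\section{The kernel of the SoV transform}\label{S1}

\subsection{The free chain and two integral identities}

The function $\vp_\nu$ is entire and symmetric in $\nu$ (see \cite{K} or \cite[\S2]{OSZ}). It satisfies $H_0\vp_\nu=-\sum\nu_j^2\,\vp_\nu$ and
\begin{equation}\label{hom}
\vp_\nu(x+t\mathbf 1)=e^{-t\bar\nu}\vp_\nu(x),\qquad\vp_{\nu+t\mathbf 1}(x)=e^{-t\bar x}\vp_\nu(x).
\end{equation}
For $\alpha\in\C^{N+1}$ and $x\in\R^N$ we set $\chi_\alpha(x)=\vp_\alpha(0,x)$. We also write
\[
\wt f(\ga)=\int_{\R^N}f\,\vp_{-\ga}\,\dd x,\qquad\Pi(\alpha,\beta)=\prod_{r,s}\Ga(\alpha_r+\beta_s),\qquad\LL_\sg=(\sg+\ii\R)^N,\qquad\tau=\Im\ga.
\]
On $\LL_\sg$, Sklyanin's measure is $\mathfrak s(\tau)\dd\tau$, where $\mathfrak s(\tau)$ is a positive constant times $\prod_{j<l}(\tau_j-\tau_l)\sinh\pi(\tau_j-\tau_l)$. We use three published results.

\medskip\noindent\textbf{Unitarity for the free end} \cite{K,STS,W}. \emph{The map $f\mapsto\wt f$ extends to a unitary map from $L^2(\R^N)$ onto $L^2_\sym(\LL_0,\dd\mathfrak s)$.}

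\smallskip
By \eqref{hom}, if $e^{\sg\bar x}f$ and $e^{-\sg\bar x}h$ are square integrable, then
\begin{equation}\label{Pars}
\int_{\R^N}fh\,\dd x=\int_{\LL_\sg}\wt f(\ga)\,\wt h(-\ga)\ds(\ga).
\end{equation}
Applying unitarity to the functions $e^{\sg\bar x}H_0^nf$ shows that
\begin{equation}\label{rapid}
(1+|\tau|)^n\wt f\in L^2(\LL_\sg,\dd\mathfrak s)\qquad\text{for all }n\in\N,\ \sg\in\R,\ f\in C_c^\infty(\R^N).
\end{equation}

\noindent\textbf{Stade's identities} \cite{St1,St2}, in the form \cite[Cor.~3.5]{OSZ}. \emph{If all the $\Ga$-functions on the right have arguments with positive real part, then}
\begin{equation}\label{Stade}
\int_{\R^N}\exp(-e^{-x_1})\,\vp_\nu\vp_{\nu'}\,\dd x=\Pi(\nu,\nu'),\qquad\wt\chi_\alpha(\ga)=\Pi(\alpha,-\ga).
\end{equation}

Let $S=\bar\nu+\bar\nu'$. By \eqref{hom}, the integral of $\vp_\nu\vp_{\nu'}$ over the hyperplane $x_1=t$ is proportional to $e^{-St}$. By \eqref{Stade} it therefore equals $e^{-St}\Pi(\nu,\nu')/\Ga(S)$. Hence, for parameters with positive real parts,
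\begin{align}
\int_X\vp_\nu\vp_{\nu'}\,w\,\dd x&=m_d(S)\,\Pi(\nu,\nu')\quad(d=1,2),\qquad m_1=1,\quad m_2(S)=\frac{\Ga(c)}{\Ga(S+c)},\label{Gramx}\\
\int_{\R^N}\chi_\alpha\chi_{\alpha'}\,\dd x&=\frac{\Pi(\alpha,\alpha')}{\Ga(\bar\alpha+\bar\alpha')}.\label{Gramchi}
\end{align}

\noindent\textbf{Gustafson's integral} \cite{G}, in the form \cite[eq.~(2)]{DM}. \emph{Let $\mu_0$ be the measure \eqref{mu} for $d=0$. If $\alpha\in\C^{2N+2}$ and all $\Re\alpha_r>0$, then}
\begin{equation}\label{Gus}
\int\prod_{r,k}\Ga(\alpha_r\pm\ii\la_k)\,\dd\mu_0(\la)=\frac{\prod_{r<s}\Ga(\alpha_r+\alpha_s)}{\Ga(\bar\alpha)}.
\end{equation}

For $\alpha\in\C^{2N+1}$ the same formula holds without the denominator $\Ga(\bar\alpha)$. To see this, divide \eqref{Gus} by $\Ga(t)^{2N}$, where $t=\alpha_{2N+2}$, and let $t\to+\infty$. Dominated convergence applies because $|\Ga(t+\ii\la)|\le\Ga(t)$ and the density of $\mu_0$ is at most a polynomial times $e^{2\pi N|\la|}$.

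\subsection{Convergence of the Mellin--Barnes integral}

Put $\langle\tau\rangle=\sum_{j<l}|\tau_j-\tau_l|$, so that $\langle\tau\rangle\le(N-1)|\tau|$. The following lemma is proved in Appendix \ref{AppA}.

\begin{lemma}\label{bound}
Let $0\le\theta<\pi/2$ and let $\beta$ be a multi-index. Suppose that $\Re\nu_j\ge\sg$ for all $j$, and put $\delta=\Re\bar\nu-N\sg$. Then
\[
|\partial^\beta\vp_\nu(x)|\le C(1+|\nu|)^{|\beta|}\exp\Big\{-\theta\langle\Im\nu\rangle-\sg\bar x-\delta x_1+|x|-\cos\theta\sum_{j<N}e^{(x_j-x_{j+1})/2}\Big\},
\]
where $C$ is locally uniform in $\delta$. In particular, if $M\ge0$ and all parameters have real part larger than $M+1$, then $e^{M|x|}\partial^\beta\vp_\nu\in\h$ for $d=1,2$, and $e^{M|x|}\partial^\beta\chi_\alpha\in L^2(\R^N)$.
\end{lemma}

We write $\lesssim$ for a bound on the modulus that holds up to a factor polynomial in $|\tau|$. Let $\Re\ga$ be bounded and let $\ga$ stay away from the poles. We use Stirling's formula and the inequality $|\tau_j+\tau_l|+|\tau_j-\tau_l|\le2|\tau_j|+2|\tau_l|$. They give, locally uniformly in $\la$ and in the $a_p$,
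\begin{equation}\label{Stir}
\frac{\dd\mathfrak s}{\dd\ga}\lesssim e^{\pi\langle\tau\rangle},\qquad
\Xi_\ga(\la)\lesssim e^{-\pi|\tau|-\frac\pi2\langle\tau\rangle},\qquad
\Ga_q(\pm\ga)\lesssim e^{-\frac{\pi d}2|\tau|},\qquad\frac1{\Ga_q(\ga)}\lesssim e^{\frac{\pi d}2|\tau|}.
\end{equation}
Take $\theta$ close to $\pi/2$. Then the integrand of \eqref{Psi} and all its $x$-derivatives decay exponentially in $\tau$, locally uniformly in $x$. So \eqref{Psi} does not depend on $\mathscr C$. It defines a $C^\infty(\R^N)$-valued holomorphic function on the connected open set
\[
\Omega=\{(a,\la)\in\C^d\times\C^N:\ a_p\pm\ii\la_k\notin-\N\ \text{ for all }p,k\}.
\]

\subsection{The commuting Hamiltonians}

Define $A_{N+1}=1$, $A_N(u)=u+\partial_N$ and
\[
A_k(u)=(u+\partial_k)A_{k+1}(u)+e^{x_k-x_{k+1}}A_{k+2}(u),\qquad 1\le k<N.
\]
Up to normalisation, $A(u)=A_1(u)$ and $B(u)=e^{-x_1}A_2(u)$ are two entries of the monodromy matrix of the free chain. We set
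\begin{equation}\label{B}
\begin{split}
\BB(u)&=(-1)^N\Big\{(1-\delta_{d,2}e^{-x_1})A(u)A(-u)+\frac{q(u)B(u)A(-u)-q(-u)B(-u)A(u)}{2u}\Big\}\\
&=u^{2N}+\sum_{s=1}^Nu^{2N-2s}\,\HH_s.
\end{split}
\end{equation}

\begin{lemma}\label{action}
The operator $\BB(u)$ is an even monic polynomial in $u$, and $\HH_1=\HH$. If the $\nu_j$ are distinct, then
\begin{equation}\label{Bphi}
\BB(u)\vp_\nu=\prod_j(u^2-\nu_j^2)\,\vp_\nu+\sum_jq(\nu_j)\prod_{l\ne j}\frac{u^2-\nu_l^2}{\nu_j-\nu_l}\;\vp_{\nu+e_j}.
\end{equation}
\end{lemma}

\begin{proof}
With $z_0=-\infty$ and $z_N=+\infty$, one has $(u+\partial_j)K_u=(e^{z_{j-1}-x_j}-e^{x_j-z_j})K_u$. A descending induction gives $A_k(u)K_u=K_u\prod_{j\ge k}e^{z_{j-1}-x_j}$. Thus $A(u)K_u=0$ and $B(u)K_u=K_{u+1}$. By the symmetry in $\nu$, we get $A(\nu_j)\vp_\nu=0$ and $B(\nu_j)\vp_\nu=\vp_{\nu+e_j}$ for every $j$. Interpolation in $u$ yields the familiar relations
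\[
A(u)\vp_\nu=\prod_j(u-\nu_j)\,\vp_\nu,\qquad B(u)\vp_\nu=\sum_j\prod_{l\ne j}\frac{u-\nu_l}{\nu_j-\nu_l}\;\vp_{\nu+e_j}.
\]
The leading coefficient of the second relation expresses $e^{-x_1}\vp_\nu$. Formula \eqref{Bphi} now follows from
\[
\frac1{2u}\Big(\frac{q(u)}{u-t}+\frac{q(-u)}{u+t}\Big)-\delta_{d,2}=\frac{q(t)}{u^2-t^2}.
\]
A differential operator that annihilates every $\vp_\nu$ is zero, by \eqref{Pars}. So \eqref{Bphi} shows that $\BB$ is even and monic. Finally, $\HH_1=\HH$ follows from the expansions
\begin{align*}
(-1)^NA(u)A(-u)&=u^{2N}+u^{2N-2}H_0+\cdots,\\
(-1)^NA_2(u)A(-u)&=u^{2N-1}-u^{2N-2}\partial_1+u^{2N-3}\big(H_0+\partial_1^2-e^{x_1-x_2}\big)+\cdots.\qedhere
\end{align*}
\end{proof}

\section{Construction of the unitary map}\label{S2}

Set $\wh\vp_\nu=\Xi_\nu/\Ga_q(\nu)$. In this section we build a unitary map $\W:\h\to L^2_\sym(\mu)$ without reference to $\Psi_\la$.

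\subsection{An overcomplete system in the spectral space}

\begin{prop}\label{Gram}
Let $d\in\{1,2\}$ and $\Re\nu_j,\Re\nu_j'>\sg_q$. Then
\[
\int\wh\vp_\nu\,\wh\vp_{\nu'}\,\dd\mu=\int_X\vp_\nu\,\vp_{\nu'}\,w\,\dd x.
\]
\end{prop}

\begin{proof}
By \eqref{Gramx}, we must show that, for $\alpha=(\nu,\nu')\in\C^{2N}$,
\begin{equation}\label{Gus2}
\int\prod_{r,k}\Ga(\alpha_r\pm\ii\la_k)\,\dd\mu(\la)=m_d(\bar\alpha)\,\Ga_q(\alpha)\prod_{r<s}\Ga(\alpha_r+\alpha_s).
\end{equation}
If $\Re a_1>0$, then $\mu=G\mu_0$, and \eqref{Gus2} is Gustafson's integral with the $2N+d$ parameters $(\alpha,a_1,\dots,a_d)$. The case $a_1\le0$ is obtained by analytic continuation in Appendix \ref{AppB}.
\end{proof}

Call a real vector \emph{generic} if no two of its entries differ by an integer.

\begin{lemma}\label{dense}
Let $M\ge0$, and let $\nu\in(\sg_q,\infty)^N$ and $\alpha\in(0,\infty)^{N+1}$ be generic. As $m$ runs through the vectors with entries in $\N$:
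\begin{itemize}
\item[a)] the $\wh\vp_{\nu+m}$ are total in $L^2_\sym\big((1+|\la|)^M\mu\big)$, for $d=1,2$;
\item[b)] the $\Xi_{\alpha+m}$ are total in $L^2_\sym\big((1+|\la|)^M\mu_0\big)$;
\item[c)] the $\chi_{\alpha+m}$ are total in $L^2(\R^N)$.
\end{itemize}
\end{lemma}

\begin{proof}
a) We have
\begin{equation}\label{shift}
\wh\vp_{\nu+e_j}=\frac{\prod_k(\nu_j^2+\la_k^2)}{q(\nu_j)\prod_{l\ne j}(\nu_j+\nu_l)}\;\wh\vp_\nu.
\end{equation}
The coefficients of the monic polynomial $z\mapsto\prod_k(z+\la_k^2)$ are affine combinations of its values at any $N$ distinct points. So the span of the $\wh\vp_{\nu+m}$ is stable under multiplication by each $E_s$.

The function $\wh\vp_\nu$ has no zero on the support of $\mu$. It therefore suffices to show that the symmetric polynomials in the $\la_k^2$ are dense among the symmetric $L^2$ functions of the measure $|\wh\vp_\nu|^2(1+|\la|)^M\mu$. By Stirling's formula, this measure decays like $e^{-\pi d|\la|}$, up to a power.

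The variables $t_k=\pm(\la_k^2+\sg_q^2)^{1/2}$ are real on the support of $\mu$. In these variables we obtain a measure on $\R^N$ that is invariant under signed permutations and has an exponential moment. Polynomials are dense in the $L^2$ space of such a measure. Averaging over signed permutations gives a).

b) The argument is the same, with decay $e^{-2\pi|\la|}$.

c) By \eqref{Stade}, $\wt\chi_{\alpha+e_r}(\ga)=\prod_j(\alpha_r-\ga_j)\,\wt\chi_\alpha(\ga)$. On $\LL_0$ the function $\wt\chi_\alpha$ has no zero, and $|\wt\chi_\alpha|^2\mathfrak s\lesssim e^{-2\pi|\tau|}$. The same argument, with symmetric polynomials in $\ga$, shows that the $\wt\chi_{\alpha+m}$ are total in $L^2_\sym(\LL_0,\dd\mathfrak s)$. Unitarity for the free end gives c).
\end{proof}

\subsection{The Morse and P\"oschl--Teller boundaries}

\begin{prop}\label{W12}
Let $d\in\{1,2\}$. There is a unitary map $\W:\h\to L^2_\sym(\mu)$, commuting with complex conjugation, such that $\W\vp_\nu=\wh\vp_\nu$ whenever all $\Re\nu_j>\sg_q$. For $f\in C_c^\infty(\R^N)$ and $\sg>\sg_q$ one has, $\mu$-almost everywhere,
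\begin{equation}\label{Wf}
\W f=\int_{\LL_\sg}\wt f(\ga)\,\wh\vp_\ga\ds(\ga),\qquad\W\HH_sf=E_s\,\W f.
\end{equation}
\end{prop}

\begin{proof}
We have $\vp_\nu^*=\vp_{\nu^*}$, and $\wh\vp_\nu^{\,*}=\wh\vp_{\nu^*}$ on the support of $\mu$. By Proposition \ref{Gram}, the two families have the same Gram matrix. So $\vp_\nu\mapsto\wh\vp_\nu$ extends to an isometry $\W$ on the closed span $\h'$ of the $\vp_\nu$, and $\W$ commutes with conjugation. It is onto by Lemma \ref{dense}~a).

For $\ga\in\LL_\sg$, formula \eqref{Gramx} and Stirling's formula give
\begin{equation}\label{norm}
\|\vp_\ga\|_\h^2=m_d(2N\sg)\prod_{j,l}\Ga(2\sg+\ii\tau_j-\ii\tau_l)\lesssim e^{-\pi\langle\tau\rangle},\qquad\text{hence}\qquad\|\vp_\ga\|^2_\h\,\mathfrak s(\tau)\lesssim1.
\end{equation}
By \eqref{rapid} and the Cauchy--Schwarz inequality, $\int_{\LL_\sg}\wt f(\ga)\vp_\ga\ds$ converges as a Bochner integral in $\h$. Pair it with $h\in C_c^\infty(X)$ and use \eqref{Pars}: the integral equals $f|_X$. Thus $\mathcal D\subset\h'$, and so $\h'=\h$. Applying $\W$ under the integral gives the first formula in \eqref{Wf}.

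Let $M_s$ be the self-adjoint operator $\W^{-1}E_s\W$. By \eqref{Bphi} and \eqref{shift}, for distinct $\nu_j$,
\[
\W\BB(u)\vp_\nu=\Big\{\prod_j(u^2-\nu_j^2)+\sum_j\prod_{l\ne j}\frac{u^2-\nu_l^2}{\nu_j^2-\nu_l^2}\prod_k(\nu_j^2+\la_k^2)\Big\}\wh\vp_\nu=\prod_k(u^2+\la_k^2)\,\wh\vp_\nu.
\]
The last step is Lagrange interpolation in $u^2$. Hence $\vp_\nu$ lies in the domain of $M_s$, and $M_s\vp_\nu=\HH_s\vp_\nu$.

Formula \eqref{Gramx} also gives $\|\vp_{\ga+e_j}\|^2_\h\lesssim e^{-\pi\langle\tau\rangle}$. The double zeros of $\mathfrak s$ at $\tau_j=\tau_l$ cancel the squared denominators of \eqref{Bphi}. Therefore $\|\HH_s\vp_\ga\|^2_\h\,\mathfrak s(\tau)\lesssim1$. Since $M_s$ is closed, $f$ lies in its domain and $M_sf=\int_{\LL_\sg}\wt f(\ga)\,\HH_s\vp_\ga\ds$. Pairing once more with $h\in C_c^\infty(X)$ shows that this integral equals $\HH_sf$.
\end{proof}

\subsection{The exponential boundary}

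For $d=0$ the $\vp_\nu$ are not in $\h$, and we use the $\chi_\alpha$ instead. Unitarity is known in this case from \cite{W}, but we need the explicit form below to identify the kernel for $d=1,2$. We begin with a uniqueness criterion.

\begin{lemma}\label{crit}
Let $\sg>0$, $k\in L^2(\LL_\sg,\dd\mathfrak s)$ and $F\in L^2_\sym(\mu_0)$. Suppose that
\[
\int F\,\Xi_\alpha\,\dd\mu_0=\int_{\LL_\sg}k(\ga)\,\wt\chi_\alpha(-\ga)\ds(\ga)\qquad\text{for all }\alpha\in(\sg,\infty)^{N+1}.
\]
Then $F=\int_{\LL_\sg}k(\ga)\,\Xi_\ga\ds(\ga)$ almost everywhere.
\end{lemma}

\begin{proof}
In this proof $\mu$, $G$, $\h$ and $\wh\vp_\nu$ refer to $q(u)=u+g$ with $g=\sg+1$. Since $\mu=G\mu_0$ and $G$ is bounded, $F\in L^2(\mu)$. By Proposition \ref{Gram}, $\|\Xi_\ga\|_{L^2(\mu)}=|\Ga_q(\ga)|\,\|\vp_\ga\|_\h$. This is square integrable on $\LL_\sg$ by \eqref{norm}. So $F'=\int_{\LL_\sg}k(\ga)\Xi_\ga\ds$ converges in $L^2_\sym(\mu)$.

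Take $\alpha=(\nu,g)$. Then $\Xi_\alpha\,\dd\mu_0=\wh\vp_\nu\,\dd\mu$. Gustafson's integral with $2N+1$ parameters gives
\[
\int\Xi_\ga\,\Xi_\alpha\,\dd\mu_0=\Pi(\alpha,\ga)=\wt\chi_\alpha(-\ga).
\]
Hence $\int(F-F')\,\wh\vp_\nu\,\dd\mu=0$ for all $\nu\in(\sg,\infty)^N$. Lemma \ref{dense}~a) yields $F=F'$.
\end{proof}

\begin{prop}\label{W0}
Let $d=0$. There is a unitary map $\W:L^2(\R^N)\to L^2_\sym(\mu_0)$, commuting with complex conjugation, such that $\W\chi_\alpha=\Xi_\alpha$ whenever all $\Re\alpha_r>0$. The relations \eqref{Wf} hold for $f\in C_c^\infty(\R^N)$ and $\sg>0$. Moreover, for $\alpha\in(\sg,\infty)^{N+1}$ and real $\la$,
\begin{equation}\label{DM}
\int_{\LL_\sg}\wt\chi_\alpha(\ga)\,\Xi_\ga(\la)\ds(\ga)=\Xi_\alpha(\la).
\end{equation}
\end{prop}

Formula \eqref{DM} is the integral (3) of \cite{DM}.

\begin{proof}
By \eqref{Gramchi} and \eqref{Gus}, the $\chi_\alpha$ and the $\Xi_\alpha$ have the same Gram matrix. Both families are total by Lemma \ref{dense}. This defines $\W$.

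Suppose that $f$ and $e^{\sg\bar x}f$ are square integrable. By \eqref{Pars},
\[
\int\W f\;\Xi_\alpha\,\dd\mu_0=\int f\chi_\alpha\,\dd x=\int_{\LL_\sg}\wt f(\ga)\,\wt\chi_\alpha(-\ga)\ds(\ga).
\]
Lemma \ref{crit} gives the first formula in \eqref{Wf}. The choice $f=\chi_\alpha$ is allowed, because $e^{\sg\bar x}\chi_\alpha=\chi_{\alpha-\sg\mathbf 1}$. It gives \eqref{DM}, both sides of which are continuous in $\la$.

For the second formula in \eqref{Wf}, let $\W^g$ and $\BB^g$ be attached to $q(u)=u+g$ with $g>0$. Put $f_g(x)=f(x-\mathbf 1\ln g)$. The operator $A(u)$ commutes with this translation, while $B(u)f_g=g^{-1}(B(u)f)_g$. Hence
\[
\BB^g(u)f_g=\big(\BB(u)f+g^{-1}\BB'(u)f\big)_g,
\]
where the differential operator $\BB'(u)$ does not depend on $g$. For every $f\in C_c^\infty(\R^N)$ and real $\la$,
\[
\Ga(g)^N\,\W^gf_g(\la)=\int_{\LL_1}\wt f(\ga)\,\Xi_\ga(\la)\prod_j\frac{\Ga(g)\,g^{\ga_j}}{\Ga(g+\ga_j)}\ds(\ga)\ \xrightarrow[g\to\infty]{}\ \W f(\la).
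\]
Indeed, the $j$-th factor tends to $1$, and its modulus is $\Ga(g+1)/|\Ga(g+1+\ii\tau_j)|\le(\cosh\pi\tau_j)^{1/2}$. Since $|\Xi_\ga|^2\mathfrak s\lesssim e^{-2\pi|\tau|}$, dominated convergence applies. It remains to multiply the identity $\W^g\BB^g(u)f_g=\prod_k(u^2+\la_k^2)\,\W^gf_g$ by $\Ga(g)^N$ and to let $g\to\infty$.
\end{proof}

\section{Identification of the kernel and proof of the theorem}\label{S3}

\subsection{The kernel of $\W$}

\begin{prop}\label{kernel}
Let $q$ be admissible. Then $\la\mapsto\Psi_\la$ extends to an entire $C^\infty(\overline X)$-valued function, and $\W h=\mathcal V[h]$ for all $h\in C_c^\infty(X)$.
\end{prop}

\begin{proof}
\emph{Step 1: analyticity of $\W h$.} By \eqref{Stir}, $|\wh\vp_\ga(\la)|^2\mathfrak s(\tau)\lesssim e^{-\pi(2-d)|\tau|}\le1$. In view of \eqref{rapid}, the integral $\int_{\LL_\sg}\wt h(\ga)\wh\vp_\ga(\la)\ds$ is holomorphic for $a\in\C^d$ and $\max_k|\Im\la_k|<\sg$. When all $a_p$ and $\la_k$ are positive, it is independent of $\sg>0$ by \eqref{Wf}. So these integrals define a single entire function $I_h(a,\la)$. For admissible $q$, formula \eqref{Wf} says that $\W h=I_h(a,\cdot)$ holds $\mu$-almost everywhere.

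\smallskip
\emph{Step 2: positive parameters.} Suppose that $0<\sg<a_p$ for all $p$. We claim that
\begin{equation}\label{claim}
G\,\W h=\int_{\LL_\sg}\wt{wh}(\ga)\,\Ga_q(-\ga)\,\Xi_\ga\ds(\ga).
\end{equation}
For $d=0$ this is \eqref{Wf}. Let $d\ge1$ and $\alpha\in(\sg,\infty)^{N+1}$. By \eqref{norm} and \eqref{Stir}, the integral
\[
k_\alpha=\int_{\LL_\sg}\wt\chi_\alpha(\ga)\,\Ga_q(\ga)\,\vp_\ga\ds(\ga)
\]
converges in $\h$. Since $\W[\Ga_q(\ga)\vp_\ga]=\Xi_\ga$, formula \eqref{DM} gives $\W k_\alpha=\Xi_\alpha$. Using $\mu=G\mu_0$ and the unitarity of $\W$, we find
\[
\int(G\,\W h)\,\Xi_\alpha\,\dd\mu_0=\int_Xh\,k_\alpha\,w\,\dd x=\int_{\LL_\sg}\wt{wh}(-\ga)\,\Ga_q(\ga)\,\wt\chi_\alpha(\ga)\ds(\ga).
\]
The last integrand is holomorphic for $|\Re\ga_j|\le\sg$. It decays exponentially there, by \eqref{Stir} and the bounds
\[
\wt{wh}(-\ga)\lesssim e^{-\theta\langle\tau\rangle},\qquad\wt\chi_\alpha(\ga)\lesssim e^{-\frac\pi2(N+1)|\tau|},
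\]
with $\theta$ close to $\pi/2$. We move the contour to $\LL_{-\sg}$ and replace $\ga$ by $-\ga$. The result is the hypothesis of Lemma \ref{crit} for $F=G\,\W h$ and $k(\ga)=\wt{wh}(\ga)\Ga_q(-\ga)$. Here $F\in L^2(\mu_0)$ because $G$ is bounded. This proves \eqref{claim}.

By Fubini's theorem, \eqref{claim} means that
\begin{equation}\label{ident}
I_h(a,\la)=\int_X\Psi_\la\,h\,w\,\dd x
\end{equation}
whenever all $a_p$ and $\la_k$ are positive.

\smallskip
\emph{Step 3: all parameters.} Both sides of \eqref{ident} are holomorphic on the connected set $\Omega$, so \eqref{ident} holds on $\Omega$. Fix an admissible $q$. The possible singularities of $\la\mapsto\Psi_\la$ lie on the hyperplanes $\la_k=\pm\ii(a_p+m)$, $m\in\N$. Expand $\Psi_\la$ in a Laurent series on a product of small punctured discs around any point of $\C^N$. The coefficients belong to $C^\infty(\R^N)$. Since $I_h$ is entire for every $h$, the coefficients with a negative index vanish on $X$. So $\Psi_\la$ extends as claimed, and \eqref{ident} holds for all $\la$.
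\end{proof}

\subsection{Proof of the theorem}

\emph{Part ii).} The function $\Psi_\la$ is continuous on $\overline X$, and $w$ is integrable on bounded sets. So the equality $\W f=\mathcal V[f]$ passes from $C_c^\infty(X)$ to every $f\in\h$ of bounded support. Since $\W$ commutes with conjugation, $\Psi_\la$ is real for $\la$ in the support of $\mu$. If $F$ has bounded support, Fubini's theorem gives $(\mathcal U[F],h)_\h=(F,\W h)_{L^2(\mu)}$ for all $h\in C_c^\infty(X)$. Hence $\mathcal U[F]=\W^{-1}F$.

\medskip\noindent
\emph{Part iii).} By \eqref{Wf}, $\HH_s|_{\mathcal D}$ is a restriction of the self-adjoint operator $M_s=\W^{-1}E_s\W$. We must show that $\mathcal D$ is a core for $M_s$.

The coefficients of $\HH_s$ are $O(e^{M|x|})$ for some $M$. Choose generic $\nu$ and $\alpha$ whose entries exceed both $\sg_q$ and $M+1$. Let $\phi$ be one of the $\vp_{\nu+m}$ if $d\ge1$, or one of the $\chi_{\alpha+m}$ if $d=0$. Take $\eta\in C_c^\infty(\R^N)$ equal to $1$ near the origin, and put $\eta_R(x)=\eta(x/R)$. By Lemma \ref{bound},
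\[
\eta_R\phi\to\phi\qquad\text{and}\qquad\HH_s(\eta_R\phi)\to\HH_s\phi\qquad\text{in }\h\text{ as }R\to\infty.
\]
So $\phi$ lies in the domain of the closure of $\HH_s|_{\mathcal D}$. By Lemma \ref{dense}~a) and b), these $\phi$ span a core for $M_s$. The closure is therefore $M_s$.

\medskip\noindent
\emph{Part i).} Analyticity is contained in Proposition \ref{kernel}, and the symmetry is visible in \eqref{Psi}. The operator $\HH_s$ has real coefficients, and it is symmetric on $\mathcal D$ by iii). For $h\in C_c^\infty(X)$ we thus have
\[
\int_X(\HH_s\Psi_\la)\,h\,w\,\dd x=\mathcal V[\HH_sh](\la)=E_s(\la)\int_X\Psi_\la\,h\,w\,\dd x.
\]
This holds for almost every $\la\in(0,\infty)^N$ by \eqref{Wf}, and then for every $\la$ by analyticity. \qed

\section*{Conclusion}

The SoV transform of the Toda chain is unitary for the Morse and P\"oschl--Teller boundaries over the whole range of couplings in which the energy is bounded below. One formula describes the kernel in all cases, and one describes the spectral measure. Apart from the theorem for the free end, the proof needs only the integrals of Stade and Gustafson.

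We have not treated the couplings at which the Hamiltonian is unbounded below, where a self-adjoint realisation must first be chosen. Nor have we treated mixed boundary conditions at the P\"oschl--Teller wall. In both cases one would first have to decide which realisations keep the $\HH_s$ commuting.

\appendix

\section{Proof of Lemma \ref{bound}}\label{AppA}

Iterating \eqref{Giv}, we obtain an integral over the variables $z_j^{k}$, $1\le j\le k<N$. With $z^{N}=x$ and $\bar z^{0}=0$,
\[
\vp_\nu(x)=\int\exp\Big\{-\sum_{k=1}^N\nu_k\big(\bar z^{k}-\bar z^{k-1}\big)-\mathcal F\Big\}\dd z,\qquad
\mathcal F=\sum_{j\le k<N}\Big(e^{z_j^{k+1}-z_j^{k}}+e^{z_j^{k}-z_{j+1}^{k+1}}\Big).
\]
Let $L=\ln(1+\mathcal F)$. Then $z_j^{k+1}-L\le z_j^{k}\le z_{j+1}^{k+1}+L$. It follows that
\begin{equation}\label{inter}
\max_{j,k}|z_j^{k}|\le|x|+NL,\qquad
\bar z^{k}-\bar z^{k-1}=z_1^{k}+\sum_{j<k}\big(z_{j+1}^{k}-z_j^{k-1}\big)\ge x_1-NL.
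\end{equation}

By symmetry we may assume that $\tau=\Im\nu$ is non-increasing. Shift each $z_j^{k}$ by $-\ii\theta(N-k)$. Every term of $\mathcal F$ acquires a phase $e^{\pm\ii\theta}$, so the shift is justified by the first bound in \eqref{inter}. The linear part of the exponent contributes a factor of modulus
\[
\exp\Big\{-\theta\sum_{k<N}k(N-k)(\tau_k-\tau_{k+1})\Big\}=e^{-\theta\langle\tau\rangle}.
\]
Each $x$-derivative costs at most a factor $C(1+|\nu|)(1+\mathcal F)$. Write $\Re\nu_k=\sg+\delta_k$, where $\delta_k\ge0$ and $\sum\delta_k=\delta$. The second bound in \eqref{inter} gives
\[
|\partial^\beta\vp_\nu(x)|\le C(1+|\nu|)^{|\beta|}\,e^{-\theta\langle\tau\rangle-\sg\bar x-\delta x_1}\int(1+\mathcal F)^{|\beta|+N\delta}\,e^{-\mathcal F\cos\theta}\,\dd z.
\]
By \eqref{inter}, $1\le e^{|x|}(1+\mathcal F)^Ne^{-\max|z_j^k|}$. Moreover, $\mathcal F\ge2\sum_je^{(x_j-x_{j+1})/2}$. One half of $\mathcal F\cos\theta$ absorbs the powers of $1+\mathcal F$, and the other half gives the last term in the stated bound. The remaining integral $\int e^{-\max|z_j^k|}\dd z$ is finite.

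For the last assertion, write $t^\pm=\max(\pm t,0)$ and note that
\[
\bar x\ge|x|-2N\Big(x_1^-+\sum_{j<N}(x_j-x_{j+1})^+\Big).
\]
The terms $(x_j-x_{j+1})^+$ are absorbed by the double exponential. The term $x_1^-$ is absorbed by $w$ if $d=1$. It vanishes if $d=2$, and also for $\chi_\alpha$, whose first argument is $0$. What remains is $e^{(M+1-\sg)|x|}$, which is square integrable when $\sg>M+1$. \qed

\section{Gustafson's integral for an attractive boundary}\label{AppB}

We prove \eqref{Gus2} for $a_1\le0$. Fix $\alpha$, and fix $a_2$ if $d=2$. Let $R$ be the smallest of the numbers $\Re\alpha_r$ and, if $d=2$, $a_2$. By assumption $R>-a_1$. We regard $a=a_1$ as a complex variable. The right side of \eqref{Gus2} is holomorphic for $\Re a>-R$, and the identity holds for $\Re a>0$.

The product $\prod_{j<k}D(\la_j,\la_k)$ is a polynomial in the $\la_k^2$ and the $\cosh2\pi\la_k$. Its degree in each $\cosh2\pi\la_k$ is at most $N-1$. Expand it into monomials. For $\Re a>0$, the left side of \eqref{Gus2} becomes a finite linear combination of products of integrals
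\[
J(a)=\int_\R\frac{\Ga(a\pm\ii\la)}{\Ga(\pm2\ii\la)}\,\Phi(\la)\,\frac{\dd\la}{4\pi}.
\]
Each $\Phi$ is even, independent of $a$, and holomorphic for $|\Im\la|<R$. The integrand decays like $e^{-\pi d|\la|}$, up to a power.

Move $a$ to the left through the upper half-plane. When $\Re a$ passes through $-m$, the poles $\la=\pm\ii(a+m)$ cross the real axis at two distinct points, and their residues contribute equally. For $\Re a\notin-\N$, the continuation of $J$ is therefore
\[
\int_\R\frac{\Ga(a\pm\ii\la)}{\Ga(\pm2\ii\la)}\,\Phi(\la)\,\frac{\dd\la}{4\pi}+\sum_{0\le m<-\Re a}r_m(a)\,\Phi\big(\ii(a+m)\big),
\]
where
\[
r_m(a)=\frac{(-1)^m\,\Ga(2a+m)}{m!\,\Ga\big(\pm2(a+m)\big)}=\frac{-2(a+m)}{m!\,\Ga(1-2a-m)}.
\]
Let $a$ tend to a real value $a_1\notin-\N$. For $d=2$, the factor $\Ga(a_2\pm\ii\la)$ contained in $\Phi$ turns $r_m$ into $\rho_m$. Each $J$ thus becomes the corresponding integral against the measure \eqref{rho}. Resumming the monomials gives \eqref{Gus2}.

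Finally, let the real number $a_1$ tend to $-m$. Near $\la=0$ the ratio $\Ga(a_1\pm\ii\la)/\Ga(\pm2\ii\la)$ stays bounded, since it is comparable to $\la^2/\big((a_1+m)^2+\la^2\big)$. Also $r_m(a_1)\to0$. So both sides of \eqref{Gus2} are continuous at $a_1=-m$, and the identity holds there too. \qed

\end{document}
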